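\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Dense nil subalgebras of nuclear $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

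\begin{abstract}
We determine which separable nuclear $\cZ$-stable $C^*$-algebras have a dense locally nilpotent subalgebra: they are exactly those which absorb $\cO_2$ and have no simple subquotient. When all ideals satisfy the UCT, the same condition characterizes the existence of a dense nil subalgebra, and of a homomorphism with dense range from a radical Banach algebra. Without assuming nuclearity, we also identify the ideal lattices of separable $C^*$-algebras with a dense locally nilpotent subalgebra. The first examples of $C^*$-algebras with dense nil subalgebras are due to Read and Skoufranis.
\end{abstract}

\maketitle

\section{Introduction}

A norm limit of nilpotent operators can be very far from nilpotent. Kakutani found such a limit with positive spectral radius (see \cite{Ri60}), Herrero showed that every normal operator whose spectrum is connected and contains zero is such a limit (\cite{He74}), and Apostol, Foia\c{s}, and Voiculescu described all of them (\cite{AFV74}).

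It is a much stronger demand that the approximating nilpotents form an algebra. Recall that a complex algebra is \emph{locally nilpotent} if each finite subset generates a nilpotent algebra, \emph{nil} if each element is nilpotent, and \emph{radical} if it equals its Jacobson radical. Each condition implies the next, and neither implication reverses; for the first this is Golod's theorem (\cite{Go64}). Dixon constructed a semisimple Banach algebra with a dense nil subalgebra (\cite{Di77}), and Hadwin, Nordgren, Radjabalipour, Radjavi, and Rosenthal gave an example acting on Hilbert space (\cite{HNRRR86}). Read then showed that a non-zero $C^*$-algebra can have a dense nil subalgebra. Skoufranis gives an account of this in \cite{Sk14}, where he adapts Read's construction to obtain a nuclear quasidiagonal example.

These examples leave open the problem of deciding which $C^*$-algebras have such subalgebras. They were built for the purpose, and we know of no earlier criterion which applies to an algebra given in advance. Our first main result provides one for nuclear $C^*$-algebras absorbing the Jiang--Su algebra $\cZ$. Throughout, ideals of $C^*$-algebras are closed and two-sided unless stated otherwise, while subalgebras need be neither closed nor self-adjoint. A \emph{subquotient} is an algebra $I/J$, where $J \subsetneq I$ are ideals.

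\begin{introthm}[{cf.\ Section~\ref{sec:AB}}]\label{thm:A}
A separable nuclear $\cZ$-stable $C^*$-algebra $A$ has a dense locally nilpotent subalgebra if and only if $A \cong A \otimes \cO_2$ and $A$ has no simple subquotient.
\end{introthm}

Thus a condition which does not mention the involution forces absorption of the Cuntz algebra $\cO_2$. Both conditions in Theorem~\ref{thm:A} are familiar from the structure theory of purely infinite algebras. Kirchberg classified the stable separable nuclear $\cO_2$-stable algebras by their ideal lattices (\cite{Ki00, Ga20a}). Bosa, Gabe, Sims, and White showed that the absence of simple subquotients characterizes finite decomposition rank among separable nuclear $\cO_\infty$-stable algebras (\cite{BGSW22}). The basic algebra with both properties is R{\o}rdam's purely infinite AH algebra with ideal lattice $[0,1]$ (\cite{Ro04a, KR05}).

In the presence of the universal coefficient theorem (UCT), the three algebraic conditions above single out the same $C^*$-algebras.

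\begin{introthm}[{cf.\ Section~\ref{sec:AB}}]\label{thm:B}
Let $A$ be a separable nuclear $\cZ$-stable $C^*$-algebra whose ideals satisfy the UCT. The following are equivalent:
\begin{enumerate}
\item\label{B1} $A$ has a dense locally nilpotent subalgebra;
\item\label{B2} $A$ has a dense nil subalgebra;
\item\label{B3} there is a continuous homomorphism from a radical Banach algebra to $A$ with dense range;
\item\label{B4} $A$ has a dense radical subalgebra;
\item\label{B5} $A$ has no simple subquotient, $K_*(I) = 0$ for every ideal $I$ of $A$, and lower semicontinuous traces on $A$ take only the values $0$ and $\infty$.
\end{enumerate}
\end{introthm}

The existence half of these theorems comes from a description of the possible ideal lattices. Neither nuclearity nor $\cZ$-stability is assumed here.

\begin{introthm}[{cf.\ Section~\ref{sec:C}}]\label{thm:C}
A separable $C^*$-algebra $A$ has no simple subquotient if and only if its ideal lattice is isomorphic to that of a separable $C^*$-algebra $B$ with a dense locally nilpotent subalgebra. In this case, $B$ can be chosen to be an inductive limit of cones over finite-dimensional $C^*$-algebras.
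\end{introthm}

The other half comes from the following obstructions, which are equally general.

\begin{introthm}[{cf.\ Section~\ref{sec:D}}]\label{thm:D}
Let $A$ be a separable $C^*$-algebra with a dense radical subalgebra $N$.
\begin{enumerate}
\item\label{D1} Every subquotient of $A$ is stably projectionless and has zero $K$-theory.
\item\label{D2} No subquotient of $A$ has a non-zero densely defined lower semicontinuous trace.
\item\label{D3} If $A$ is exact or $N$ is locally nilpotent, then $A$ has no simple subquotient.
\item\label{D4} If $N$ is locally nilpotent, then $E(I,I) = 0$ for every ideal $I$ of $A$.
\end{enumerate}
\end{introthm}

In particular, no simple separable exact $C^*$-algebra has a dense nil subalgebra.

\subsection*{Discussion of methods}

A bounded trace vanishes on quasinilpotent elements, so it is an immediate obstruction. An unbounded trace need not be defined on any non-zero element of $N$. We deal with this by using a relative form of the Fuglede--Kadison determinant (\cite{FK52}) together with a growth estimate for holomorphic functions.

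For Theorem~\ref{thm:D}\ref{D4}, we use the renorming device of Rota and Strang (\cite{RS60}) to make a finite subset of $N$ almost strictly triangular with respect to the spectral resolution of a positive element. A self-adjoint element close to this subset is then almost triangular in both directions. This yields a path from $0$ to $1$ whose members act on $A$ approximately as central projections. Cutting down along such paths gives an asymptotic version of the ideal-preserving null-homotopies of Kirchberg and R{\o}rdam (\cite{KR05}).

For existence, we build a model $B$ out of cones and transfer the conclusion to $A$ by classification. The connecting maps are direct sums of maps of the form
\begin{equation}\label{eq:intro}
f \longmapsto \big( t \mapsto f(g(t)k) \big),
\end{equation}
where $g$ is a polynomial and $k$ is a positive matrix close to a nilpotent matrix $X$. On polynomials $f$, substituting $X$ for $k$ gives a nearby homomorphism with nilpotent range. The idea of exchanging $k$ for $X$ along an inductive system is taken from the Read--Skoufranis examples. What has to be added is control of the ideal lattice. The spectrum of $k$ is necessarily almost dense in $[0,1]$, so the maps \eqref{eq:intro} only detect initial segments of the interval, and the resulting lattices are limits of cubes $[0,1]^d$. We show in Section~\ref{sec:seminorms} that the ideal lattice of $A$ approximately factors through such cubes whenever $A$ has no simple subquotient.

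Three cases are not settled here. We do not know whether a separable nuclear $C^*$-algebra with a dense locally nilpotent subalgebra is automatically $\cZ$-stable, whether the UCT is needed for the equivalence of \ref{B1}--\ref{B4} in Theorem~\ref{thm:B}, or whether a simple non-exact $C^*$-algebra can have a dense nil subalgebra.

\section{Projections, $K$-theory, and traces}\label{sec:traces}

We write $\tilde A$ for the algebra obtained by adjoining a new unit to $A$, and $\odot$ for the algebraic tensor product. Matrix algebras over radical algebras are radical, as are homomorphic images of radical algebras. Hence, if $N$ is a dense radical subalgebra of $A$ and $J$ is an ideal of $A$, then the image of $M_n(N)$ is a dense subalgebra of $M_n(A/J)$ consisting of quasinilpotent elements.

A non-zero projection $p$ is never a limit of quasinilpotent elements. Indeed, as $x \to p$, the Riesz idempotent of $x$ for the circle $|z - 1| = 1/2$ converges to $p$.

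\begin{prop}\label{prop:K}
If a $C^*$-algebra $A$ has a dense radical subalgebra $N$, then every subquotient of $A$ is stably projectionless and has zero $K$-theory.
\end{prop}

\begin{proof}
By the remarks above, $M_n(A/J)$ has no non-zero projection for any $n$ and $J$. This proves the first claim.

Every class in $K_1(C(\bT, A)) \cong K_1(A) \oplus K_0(A)$ is represented by an invertible element $1 - y$ with $y \in C(\bT, M_n(A))$. After a small perturbation, $y \in C(\bT) \odot M_n(N)$. All values of $y$ are then quasinilpotent, so $1 - sy$ is invertible for every $s \in [0,1]$, and the class is zero. Thus $K_*(A) = 0$. The same argument applies to every quotient of $A$, and the six-term exact sequence for $0 \to I/J \to A/J \to A/I \to 0$ gives $K_*(I/J) = 0$.
\end{proof}

We turn to traces, starting with a statement about von Neumann algebras. The approximating elements in the next lemma are not assumed to be integrable.

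\begin{lem}\label{lem:trace}
Let $M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. If $a \in M_+$ satisfies $\tau(a) < \infty$ and is a norm limit of quasinilpotent elements of $M$, then $a = 0$.
\end{lem}

\begin{proof}
Put $\|y\|_1 = \tau(|y|)$ and $L = \{ y \in M : \|y\|_1 < \infty \}$. This is an algebraic ideal of $M$, complete in the norm $\|y\| + \|y\|_1$. We first recall a differentiation formula. Suppose $G$ is a path of positive invertible elements such that $G - 1$ is continuously differentiable in $L$. With $Q_s = (1 + s(G-1))^{-1}$, we have $\log G = \int_0^1 (G-1) Q_s \, ds$ and $\int_0^1 Q_s^2 \, ds = G^{-1}$. By the trace property, the derivative of $\tau((G-1)Q_s)$ is $\tau(G' Q_s^2)$. Therefore
\begin{equation}\label{eq:logdet}
\tau(\log G)' = \tau(G^{-1} G').
\end{equation}

We may assume $\|a\| \leq 1$. Fix $R \geq 1$, and let $x$ be quasinilpotent with $b = x - a$ of norm less than $1/(2R)$. For $|\lambda| < 2R$, the element
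\begin{equation}
F(\lambda) = (1 - \lambda b)^{-1} (1 - \lambda x) = 1 - y(\lambda), \qquad y(\lambda) = \lambda (1 - \lambda b)^{-1} a,
\end{equation}
is invertible, and $y$ is holomorphic with values in $L$. Let $f$ be the holomorphic function on this disc with $f(0) = 0$ and $f' = \tau(F^{-1} F')$. Applying \eqref{eq:logdet} to $G(t) = F(t\lambda)^* F(t\lambda)$ and integrating over $t \in [0,1]$ gives
\begin{equation}
2 \re f(\lambda) = \tau\big(\log (F(\lambda)^* F(\lambda))\big) \leq \tau\big(F(\lambda)^* F(\lambda) - 1\big).
\end{equation}
For $|\lambda| \leq R$, we have $\|y(\lambda)\| \leq 2R$ and $\|y(\lambda)\|_1 \leq 2R\tau(a)$, so
\begin{equation}
2 \re f(\lambda) \leq (2 + \|y(\lambda)\|) \|y(\lambda)\|_1 \leq 8R^2 \tau(a).
\end{equation}
By Carath\'eodory's inequality, if $f(0) = 0$ and $\re f \leq C$ on the disc of radius $R$, then the $n$th Taylor coefficient $c_n$ of $f$ satisfies $|c_n| \leq 2C/R^n$. Hence $|c_3| \leq 8\tau(a)/R$.

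Now let $x \to a$ with $R$ fixed. Then $f'(\lambda) \to -\tau((1 - \lambda a)^{-1} a)$ uniformly for $|\lambda| \leq 1/2$, so $3c_3 \to -\tau(a^3)$. Thus $\tau(a^3) \leq 24\tau(a)/R$. Since $R$ was arbitrary and $\tau$ is faithful, $a = 0$.
\end{proof}

\begin{prop}\label{prop:trace}
Suppose the quasinilpotent elements are dense in a $C^*$-algebra $A$. Then no subquotient of $A$ has a non-zero densely defined lower semicontinuous trace. In particular, lower semicontinuous traces on $A$ take only the values $0$ and $\infty$.
\end{prop}

\begin{proof}
Let $\tau$ be such a trace on $S = I/J$, and choose $a \in S_+$ with $0 < \tau(a) < \infty$. There are a non-degenerate representation $\pi$ of $S$ and a faithful normal semifinite trace $\bar\tau$ on $\pi(S)''$ with $\bar\tau \circ \pi = \tau$; see \cite[Chapter~6]{Dix77}. Extend $\pi$ to a $^*$-homomorphism $A/J \to \pi(S)''$. Then $\pi(a)$ is a limit of quasinilpotent elements, contradicting Lemma~\ref{lem:trace}.

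For the last statement, a lower semicontinuous trace which is finite and non-zero at $a \in A_+$ restricts to a non-zero densely defined trace on the ideal generated by $a$.
\end{proof}

\section{Proof of Theorem~\ref{thm:D}}\label{sec:D}

The following lemma converts local nilpotence into a statement about positive elements.

\begin{lem}\label{lem:path}
Let $A$ be a $C^*$-algebra with a dense locally nilpotent subalgebra $N$, let $K \subseteq A$ be a compact set of self-adjoint elements, and let $\epsilon > 0$. There is a continuous path $(e_t)_{t \in [0,1]}$ of positive contractions in $\tilde A$ with $e_0 = 0$, $e_1 = 1$, and
\begin{equation}
\|[e_t, a]\| \leq \epsilon, \quad \|(e_t - e_t^2) a\| \leq \epsilon, \qquad a \in K,\ t \in [0,1].
\end{equation}
\end{lem}

\begin{proof}
Put $\delta = \epsilon/2$ and $r = \delta/2$. Choose $x_1, \ldots, x_m \in N$ such that every $a \in K$ is within $\delta$ of some $x_i$. For a word $w$ in the letters $1, \ldots, m$, let $x_w$ be the corresponding product, the empty word giving $1$. Only finitely many $x_w$ are non-zero, so we may define
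\begin{equation}
h = \sum_w r^{-2|w|} x_w^* x_w \in \tilde A.
\end{equation}
Then $h \geq 1$ and $x_i^* h x_i \leq r^2 h$, so $\|h^{1/2} x_i h^{-1/2}\| \leq r$. Let $P$ be the spectral measure of $h$ in $\tilde A^{**}$. For every $\alpha > 0$, it follows that $\|P_{[\alpha,\infty)} x_i P_{(0,2\alpha]}\| \leq \sqrt2\, r \leq \delta$, and hence
\begin{equation}\label{eq:corner}
\|P_{[\alpha,\infty)}\, a\, P_{(0,2\alpha]}\| \leq 2\delta, \qquad a \in K.
\end{equation}
As $a \in K$ is self-adjoint, \eqref{eq:corner} gives both
\begin{align}
\|[P_{[\alpha,\infty)}, a]\| &= \|P_{[\alpha,\infty)}\, a\, P_{(0,\alpha)}\| \leq 2\delta \label{eq:comm} \\
\shortintertext{and}
\|P_{[\alpha,2\alpha]}\, a\| &\leq \|P_{[\alpha,2\alpha]}\, a\, P_{(0,2\alpha]}\| + \|P_{(2\alpha,\infty)}\, a\, P_{[\alpha,2\alpha]}\| \leq 4\delta. \label{eq:window}
\end{align}

Let $g(s) = \min\{1, (s-1)_+\}$ and consider
\begin{equation}
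e = g(h/\alpha) = \int_1^2 P_{[s\alpha,\infty)} \, ds \in \tilde A,
\end{equation}
where the integral is taken weakly. By \eqref{eq:comm}, $\|[e,a]\| \leq 2\delta$. The element $e - e^2$ has norm at most $1/4$ and is supported under $P_{[\alpha,2\alpha]}$, so $\|(e - e^2)a\| \leq \delta$ by \eqref{eq:window}. Finally, $e$ depends norm-continuously on $\alpha$, equals $0$ for $\alpha = \|h\|$, and equals $1$ for $\alpha = 1/2$. Reparametrizing gives the path.
\end{proof}

Next we splice a sequence of these paths into a homotopy of asymptotic morphisms, in the sense of Connes and Higson (\cite{CH90}).

\begin{prop}\label{prop:E}
Let $A$ be a separable $C^*$-algebra with a dense locally nilpotent subalgebra. For every ideal $I$ of $A$, the map $\id_I$ is homotopic to zero as an asymptotic morphism. Consequently $E(I,I) = 0$.
\end{prop}

\begin{proof}
Let $(a_n)_{n=1}^\infty$ be dense in the self-adjoint part of $A$. Choose paths $(e^n_t)_t$ inductively by Lemma~\ref{lem:path}, taking $\epsilon = 1/n$ and letting $K$ consist of $a_1, \ldots, a_n$ and, if $n > 1$, the elements $e^{n-1}_s$, $s \in [0,1]$, with their scalar parts subtracted. Then, for every $a \in A$,
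\begin{equation}\label{eq:asymptotic}
\|[e^n_s, a]\|, \quad \|(e^n_s - (e^n_s)^2) a\|, \quad \|[e^n_s, e^{n+1}_t]\| \longrightarrow 0
\end{equation}
as $n \to \infty$, uniformly in $s$ and $t$. For an integer $n \geq 1$ and $\theta, t \in [0,1]$, put
\begin{equation}
e(n + \theta, t) = e^n_{\max\{t,\, 2\theta - 1\}} \, e^{n+1}_{\max\{t,\, 1 - 2\theta\}}.
\end{equation}
This equals $e^n_t$ when $\theta = 0$ and $e^{n+1}_t$ when $\theta = 1$, so $e$ is a well-defined continuous function on $[1,\infty) \times [0,1]$. Moreover, $e(r,0) = 0$ and $e(r,1) = 1$ for all $r$.

Define $\Phi_r \colon I \to C([0,1], I)$ by $\Phi_r(a)(t) = e(r,t)^* a\, e(r,t)$. These maps are linear, self-adjoint, contractive, and point-norm continuous in $r$. By \eqref{eq:asymptotic}, both $\Phi_r(ab)(t)$ and $\Phi_r(a)(t)\Phi_r(b)(t)$ are asymptotic to $e(r,t)ab$ as $r \to \infty$, uniformly in $t$. So $(\Phi_r)_r$ is an asymptotic morphism which evaluates to $0$ at $t = 0$ and to $\id_I$ at $t = 1$. Thus the unit of the ring $E(I,I)$ is zero.
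\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Parts \ref{D1}, \ref{D2}, and \ref{D4} are Propositions~\ref{prop:K}, \ref{prop:trace}, and~\ref{prop:E}. For \ref{D3}, suppose $S = I/J$ is simple.

If $A$ is exact, then so is $S$, and $S$ is stably projectionless by \ref{D1}. Every simple exact stably projectionless $C^*$-algebra has a non-zero densely defined lower semicontinuous trace (\cite{Ki97}). This contradicts \ref{D2}.

If $N$ is locally nilpotent, then so is $N \odot \cO_2$, which is dense in $A \otimes \cO_2$. The subquotient $S \otimes \cO_2$ of $A \otimes \cO_2$ is simple and purely infinite (\cite[Proposition~4.5]{KR00}), so it contains a non-zero projection. This contradicts \ref{D1} for $A \otimes \cO_2$.
\end{proof}

\section{The space of $C^*$-seminorms}\label{sec:seminorms}

For a $C^*$-algebra $A$, let $S(A)$ be the set of $C^*$-seminorms on $A$, with the pointwise order and the topology of pointwise convergence. The map $p \mapsto \ker p$ is an order-reversing bijection from $S(A)$ onto the ideal lattice of $A$. The space $S(A)$ is compact, its order relation is closed, and it is closed under finite maxima. When $A$ is separable, we fix a dense sequence $(a_n)_{n=1}^\infty$ in its unit ball and metrize $S(A)$ by $\sum_n 2^{-n} |p(a_n) - p'(a_n)|$. For maps into a metric space, $\dist$ will denote the uniform distance.

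An \emph{arc} in $S(A)$ is a continuous order-preserving map $t \mapsto q_t$ from $[0,1]$ to $S(A)$ with $q_0 = 0$. The next lemma is an instance of Koch's arc theorem (\cite{Ko59}); paths of ideals play a similar role in \cite{Ga20b}. We include the short proof.

\begin{lem}\label{lem:arc}
If $A$ is a separable $C^*$-algebra with no simple subquotient and $p \in S(A)$, then there is an arc $q$ with $q_1 = p$.
\end{lem}

\begin{proof}
Let $\Gamma$ be a maximal chain in $\{ p' \in S(A) : p' \leq p \}$. It contains $0$ and $p$, and it is compact because the closure of a chain is a chain. The function $\mu(p') = \sum_n 2^{-n} p'(a_n)$ is continuous and strictly increasing, so it is an order isomorphism and a homeomorphism from $\Gamma$ onto a compact subset of $[0, \mu(p)]$.

If this subset were proper, there would be $p' < p''$ in $\Gamma$ with no element of $\Gamma$ strictly between them. Since $\ker p' / \ker p''$ is not simple, some element of $S(A)$ lies strictly between $p'$ and $p''$, and it could be added to $\Gamma$. Hence $\mu(\Gamma) = [0, \mu(p)]$, and we take $q_t$ to be the element of $\Gamma$ with $\mu(q_t) = t\mu(p)$.
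\end{proof}

For $d \geq 1$, let $\Omega_d$ be the set of $d$-tuples $Y = (Y_1, \ldots, Y_d)$ of closed subsets of $[0,1]$ containing $0$. Order it by coordinatewise inclusion and give it the maximum of the Hausdorff metrics. Then $\Omega_d$ is compact and its order relation is closed.

\begin{defi}\label{def:chart}
A \emph{chart} of size $d$ for $A$ consists of positive contractions $h_1, \ldots, h_d \in A$ and arcs $q^1, \ldots, q^d$ in $S(A)$. Its associated maps $u \colon S(A) \to \Omega_d$ and $v \colon \Omega_d \to S(A)$ are given by
\begin{equation}
u(p)_i = [0, p(h_i)] \qquad \text{and} \qquad v(Y) = \max_{1 \leq i \leq d} q^i_{\max Y_i}.
\end{equation}
\end{defi}

Both maps are continuous and order-preserving. The following is the factorization through cubes mentioned in the introduction.

\begin{prop}\label{prop:chart}
If $A$ is a separable $C^*$-algebra with no simple subquotient and $\eta > 0$, then there is a chart for $A$ with $\dist(v \circ u, \id_{S(A)}) \leq \eta$.
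\end{prop}

\begin{proof}
Given a finite set $\cF$ of contractions in $A$ and $\epsilon > 0$, it is enough to find a chart such that
\begin{equation}\label{eq:chart}
\big| \max_i q^i_{p(h_i)}(a) - p(a) \big| \leq \epsilon, \qquad p \in S(A),\ a \in \cF.
\end{equation}
For $x \in \Prim(A)$, let $p_x(a) = \|a + x\|$. We use three standard facts from \cite[Section~3.3]{Dix77}: the function $x \mapsto p_x(a)$ is lower semicontinuous; the sets $\{x : p_x(a) \geq c\}$ are compact for $c > 0$; and if $p(a) > 0$, then there is $y \in \Prim(A)$ with $p_y \leq p$ and $p_y(a) = p(a)$.

For $x \in \Prim(A)$, the set
\begin{equation}
U_x = \{ y \in \Prim(A) : p_y(a) > p_x(a) - \epsilon \text{ for all } a \in \cF \}
\end{equation}
is an open neighborhood of $x$. Choose a positive element $b_x$ in the ideal corresponding to $U_x$ with $p_x(b_x) > 1$. Put $h_x = \min\{b_x, 1\}$ and $V_x = \{ y : p_y(b_x) > 1 \}$. Then $V_x$ is an open neighborhood of $x$, we have $p_y(h_x) = 1$ for $y \in V_x$, and $p_y(h_x) = 0$ for $y \notin U_x$.

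For $a \in \cF$ and each integer $l$ with $1 \leq l \leq 1/\epsilon$, cover the compact set $K_{a,l} = \{ y : p_y(a) \geq l\epsilon \}$ by finitely many sets $V_x$ with $x \in K_{a,l}$. Let $x_1, \ldots, x_d$ be all the points so chosen. Set $h_i = h_{x_i}$, and use Lemma~\ref{lem:arc} to find arcs $q^i$ ending at $p_{x_i}$. (If no point was chosen, take $d = 1$, $h_1 = 0$, and the zero arc.)

Fix $p \in S(A)$ and $a \in \cF$. If $p(h_i) = 0$, then $q^i_{p(h_i)} = 0$. Otherwise, there is $y$ with $p_y \leq p$ and $p_y(h_i) > 0$. Then $y \in U_{x_i}$, so
\begin{equation}
q^i_{p(h_i)}(a) \leq p_{x_i}(a) < p_y(a) + \epsilon \leq p(a) + \epsilon.
\end{equation}
This is the upper bound in \eqref{eq:chart}. For the lower bound, we may assume $l\epsilon \leq p(a) < (l+1)\epsilon$ for some $l \geq 1$. Choose $y$ with $p_y \leq p$ and $p_y(a) = p(a)$. Then $y \in V_{x_i}$ for some $x_i \in K_{a,l}$, so $p(h_i) = 1$ and
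\begin{equation}
q^i_{p(h_i)}(a) = p_{x_i}(a) \geq l\epsilon > p(a) - \epsilon. \qedhere
\end{equation}
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

We need positive matrices of norm one which are close to nilpotent matrices. Their existence is classical (cf.\ \cite{Ka73, Sk14}).

\begin{lem}\label{lem:matrix}
For every $\delta > 0$, there are $l \geq 1$, a positive contraction $k \in M_l$, and a nilpotent $X \in M_l$ such that $\|X - k\| \leq \delta$ and the spectrum $\sigma(k)$ is $\delta$-dense in $[0,1]$.
\end{lem}

\begin{proof}
Let $T \in M_n$ be strictly upper triangular with entries $T_{ij} = 1/(j-i)$ for $j > i$, and put $H = (T + T^*)/2$. The matrix $T - T^*$ is a compression of the convolution operator on $\ell^2(\mathbb Z)$ with symbol $i(\pi - \theta)$, $0 < \theta < 2\pi$. So $\|T - H\| \leq \pi/2$. Testing on a constant vector gives $\|H\| \geq \sum_{j=1}^{n-1} (n-j)/(nj)$, which tends to infinity with $n$. Let $D$ be a positive diagonal contraction with $\delta$-dense spectrum in $[0,1]$. For large $n$, the matrices $k = \|H\|^{-2} H^2 \otimes D$ and $X = \|H\|^{-2} T^2 \otimes D$ are as required, since $\sigma(D) \subseteq \sigma(k)$.
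\end{proof}

Let $C(d,m)$ be the direct sum of $d$ copies of $C_0((0,1], M_m)$. Let $P(d,m)$ be its dense subalgebra consisting of tuples of polynomials with no constant term. We identify the ordered set $S(C(d,m))$ with $\Omega_d$, letting $Y$ correspond to the seminorm
\begin{equation}
f \longmapsto \max_{1 \leq i \leq d} \, \max_{t \in Y_i} \|f_i(t)\|.
\end{equation}
Composition with a $^*$-homomorphism $C(d,m) \to C(d',m')$ then induces an order-preserving map $\Omega_{d'} \to \Omega_d$. The next lemma provides one step of the inductive system.

\begin{lem}\label{lem:step}
Let $(h_i, q^i)_{i=1}^d$ and $(\hat h_j, \hat q^j)_{j=1}^{d'}$ be charts for $A$, with associated maps $u, v$ and $\hat u, \hat v$. Let $m \geq 1$, let $\cG \subseteq P(d,m)$ be finite, and let $\epsilon > 0$. There are $m' \geq 1$, a $^*$-homomorphism $\phi \colon C(d,m) \to C(d',m')$, and an algebra homomorphism $\psi \colon P(d,m) \to P(d',m')$ such that
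\begin{enumerate}
\item\label{step1} $\phi(P(d,m)) \subseteq P(d',m')$ and $\|\phi(f) - \psi(f)\| \leq \epsilon$ for $f \in \cG$,
\item\label{step2} the range of $\psi$ is a nilpotent algebra, and
\item\label{step3} the map $\pi \colon \Omega_{d'} \to \Omega_d$ induced by $\phi$ is continuous and $\dist(\pi, u \circ \hat v) \leq \epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0 < \delta \leq \epsilon/2$, and take $k, X \in M_l$ from Lemma~\ref{lem:matrix}. Each function $t \mapsto \hat q^j_t(h_i)$ is continuous, non-decreasing, $[0,1]$-valued, and zero at $0$. Using Bernstein polynomials, choose a polynomial $g_{ij}$ within $\delta$ of it on $[0,1]$, with $g_{ij}([0,1]) \subseteq [0,1]$ and $g_{ij}(0) = 0$.

For $f \in C_0((0,1], M_m)$ and $s \in [0,1]$, write $f(sk) = \sum_{\lambda \in \sigma(k)} f(s\lambda) \otimes e_\lambda$, where the $e_\lambda$ are the spectral projections of $k$. Put $m' = dml$ and define
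\begin{equation}
\phi(f)_j(t) = \bigoplus_{i=1}^d f_i(g_{ij}(t) k), \qquad 1 \leq j \leq d'.
\end{equation}
If $f_i(t) = \sum_{r \geq 1} c_{i,r} t^r$ are polynomials, the $i$th summand is $\sum_r g_{ij}(t)^r c_{i,r} \otimes k^r$. In this case we also define
\begin{equation}
\psi(f)_j(t) = \bigoplus_{i=1}^d \sum_{r \geq 1} g_{ij}(t)^r c_{i,r} \otimes X^r.
\end{equation}
Then $\psi$ is an algebra homomorphism, and
\begin{equation}
\|\phi(f) - \psi(f)\| \leq \max_i \sum_r \|c_{i,r}\| \big( (1 + \delta)^r - 1 \big).
\end{equation}
So \ref{step1} holds when $\delta$ is small enough. A product of $l$ elements of $P(d,m)$ is divisible by $t^l$, and $X^l = 0$, which gives \ref{step2}.

The map induced by $\phi$ is given by
\begin{equation}
\pi(Y)_i = \{ g_{ij}(t) \lambda : 1 \leq j \leq d',\ t \in Y_j,\ \lambda \in \sigma(k) \},
\end{equation}
and so is continuous. Let $s_i = \max_j \max_{t \in Y_j} g_{ij}(t)$. Since $s_i \sigma(k) \subseteq \pi(Y)_i \subseteq [0, s_i]$, the set $\pi(Y)_i$ is within $\delta$ of $[0, s_i]$. On the other hand, $u(\hat v(Y))_i$ is the interval from $0$ to $\max_j \max_{t \in Y_j} \hat q^j_t(h_i)$, which is also within $\delta$ of $[0, s_i]$. This proves \ref{step3}.
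\end{proof}

We now run an approximate intertwining, in the manner of Elliott, at the level of seminorms.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Having a simple subquotient is a property of the ideal lattice, so the reverse implication follows from Theorem~\ref{thm:D}\ref{D3}. Suppose $A$ has no simple subquotient.

We construct charts of size $d_n$ with associated maps $u_n, v_n$, algebras $B_n = C(d_n, m_n)$, finite subsets $\cG_n$ of $P_n = P(d_n, m_n)$, and maps $\phi_n \colon B_n \to B_{n+1}$, $\psi_n \colon P_n \to P_{n+1}$, and $\pi_n \colon \Omega_{d_{n+1}} \to \Omega_{d_n}$ as in Lemma~\ref{lem:step}. For $j \leq n$, write $\phi_{j,n} \colon B_j \to B_n$, $\psi_{j,n} \colon P_j \to P_n$, and $\pi_{j,n} \colon \Omega_{d_n} \to \Omega_{d_j}$ for the compositions. Once $B_j$ is chosen, fix a dense sequence $(f_{j,r})_{r=1}^\infty$ in $P_j$. We require the following for all $1 \leq j \leq n$:
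\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ca} $\dist(v_n u_n, \id) \leq 2^{-n}$;
\item\label{cb} $\dist(\pi_{j,n} u_n v_{n+1} u_{n+1}, \pi_{j,n} u_n) \leq 2^{-n}$;
\item\label{cc} $\dist(\pi_{j,n+1}, \pi_{j,n} u_n v_{n+1}) \leq 2^{-n}$;
\item\label{cd} $\dist(v_n \pi_n, v_n u_n v_{n+1}) \leq 2^{-n}$;
\item\label{ce} $\|\phi_n(f) - \psi_n(f)\| \leq 2^{-n}$ for $f \in \cG_n$;
\item\label{cf} $\psi_n(\cG_n) \subseteq \cG_{n+1}$, and $\phi_{j,n}(f_{j,r}) \in \cG_n$ for $r \leq n$.
\end{enumerate}
Begin with a chart satisfying \ref{ca} for $n = 1$, and take $m_1 = 1$ and $\cG_1 = \{f_{1,1}\}$. Suppose the construction has reached $B_n$ and $\cG_n$. All maps between the compact spaces chosen so far are uniformly continuous. Proposition~\ref{prop:chart} therefore gives a chart satisfying \ref{cb}, and \ref{ca} for $n+1$. Lemma~\ref{lem:step}, applied to the $n$th and $(n+1)$st charts with small enough $\epsilon$, then gives \ref{cc}, \ref{cd}, and \ref{ce}. Finally, choose $\cG_{n+1}$ large enough for \ref{cf}.

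Let $B = \varinjlim (B_n, \phi_n)$, with canonical maps $\phi_{n,\infty} \colon B_n \to B$. We first produce the dense subalgebra. Let $Q_n \subseteq P_n$ be the algebra generated by $\cG_n$. By \ref{ce} and \ref{cf}, the limit
\begin{equation}
\theta_n(f) = \lim_{m \to \infty} \phi_{m,\infty}(\psi_{n,m}(f))
\end{equation}
exists for $f \in \cG_n$ and satisfies $\|\theta_n(f) - \phi_{n,\infty}(f)\| \leq 2^{1-n}$. Hence it exists for all $f \in Q_n$ and defines a homomorphism $\theta_n \colon Q_n \to B$. Since $\theta_n = \theta_{n+1} \circ \psi_n$ on $Q_n$, the algebras $\theta_n(Q_n)$ increase with $n$, and each is nilpotent by Lemma~\ref{lem:step}\ref{step2}. So their union is locally nilpotent. By \ref{cf} and the estimate above, its closure contains every $\phi_{j,\infty}(f_{j,r})$, and hence is $B$.

It remains to compare the ideal lattices. A $C^*$-seminorm on $B$ is the same as a compatible sequence of $C^*$-seminorms on the $B_n$, so $S(B) = \varprojlim (\Omega_{d_n}, \pi_n)$ as ordered sets. By \ref{cb} and \ref{cc},
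\begin{equation}
\dist(\pi_{j,n+1} u_{n+1}, \pi_{j,n} u_n) \leq 2^{1-n}, \qquad j \leq n.
\end{equation}
Thus $\pi_{j,n} u_n$ converges uniformly, as $n \to \infty$, to a continuous map $U_j \colon S(A) \to \Omega_{d_j}$. We have $\pi_j U_{j+1} = U_j$, so these maps define $U \colon S(A) \to S(B)$. By \ref{ca} and \ref{cd}, $\dist(v_n \pi_n, v_{n+1}) \leq 2^{1-n}$, and so
\begin{equation}\label{eq:vtail}
\dist(v_j \pi_{j,n}, v_n) \leq 2^{2-j}, \qquad j \leq n.
\end{equation}
For $Y = (Y^{(n)})_{n=1}^\infty \in S(B)$, we may therefore define $V(Y) = \lim_n v_n(Y^{(n)}) \in S(A)$. Both $U$ and $V$ are order-preserving, being limits of order-preserving maps.

Composing \eqref{eq:vtail} with $u_n$, letting $n \to \infty$, and using \ref{ca}, we get $\dist(v_j U_j, \id) \leq 2^{2-j}$. Hence $V \circ U = \id$. Conversely, for $Y \in S(B)$, the uniform convergence of $\pi_{j,n} u_n$ and \ref{cc} give
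\begin{equation}
U_j(V(Y)) = \lim_{n \to \infty} \pi_{j,n} u_n v_{n+1}(Y^{(n+1)}) = \lim_{n \to \infty} \pi_{j,n+1}(Y^{(n+1)}) = Y^{(j)}.
\end{equation}
So $U$ is an order isomorphism, and $A$ and $B$ have isomorphic ideal lattices.
\end{proof}

\section{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:AB}

We collect the results on purely infinite $C^*$-algebras that we need. Write $\cK$ for the compact operators on a separable infinite-dimensional Hilbert space.

\begin{thm}\label{thm:known}
Let $A$ and $B$ be separable nuclear $C^*$-algebras.
\begin{enumerate}
\item\label{K1} If $A$ is $\cZ$-stable and lower semicontinuous traces on $A$ take only the values $0$ and $\infty$, then $A \cong A \otimes \cO_\infty$.
\item\label{K2} If $A \cong A \otimes \cO_\infty$ and $KK(I,I) = 0$ for every ideal $I$ of $A$, then $A \cong A \otimes \cO_2$.
\item\label{K3} If $A \cong A \otimes \cO_2$ and $A$ has no non-zero unital quotient, then $A \cong A \otimes \cK$.
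\item\label{K4} If $A$ and $B$ have isomorphic ideal lattices, then $A \otimes \cO_2 \otimes \cK \cong B \otimes \cO_2 \otimes \cK$.
\end{enumerate}
\end{thm}

Part \ref{K1} is due to R{\o}rdam (\cite[Theorem~5.2]{Ro04b}), given that lower semicontinuous $2$-quasitraces on exact $C^*$-algebras are traces (see \cite[Remark~2.29(i)]{BK04}). Part \ref{K2} is due to Gabe (\cite{Ga22}), and \ref{K3} follows from \cite[Proposition~4.5 and Theorem~4.24]{KR00}. Part \ref{K4} is Kirchberg's classification theorem (\cite{Ki00}; a complete proof is in \cite{Ga20a}).

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose $A$ has a dense locally nilpotent subalgebra. By Proposition~\ref{prop:trace} and Theorem~\ref{thm:known}\ref{K1}, $A \cong A \otimes \cO_\infty$. Every ideal $I$ of $A$ is separable and nuclear, so $KK(I,I) \cong E(I,I)$ by \cite{CH90}, and this group vanishes by Theorem~\ref{thm:D}\ref{D4}. Hence $A \cong A \otimes \cO_2$ by Theorem~\ref{thm:known}\ref{K2}. There is no simple subquotient by Theorem~\ref{thm:D}\ref{D3}.

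Conversely, suppose $A \cong A \otimes \cO_2$ and $A$ has no simple subquotient. A non-zero unital quotient would itself have a simple quotient, so $A$ is stable by Theorem~\ref{thm:known}\ref{K3}. Theorem~\ref{thm:C} gives a separable nuclear $C^*$-algebra $B$ with the same ideal lattice as $A$ and with a dense locally nilpotent subalgebra $N$. By Theorem~\ref{thm:known}\ref{K4},
\begin{equation}
A \cong A \otimes \cO_2 \otimes \cK \cong B \otimes \cO_2 \otimes \cK.
\end{equation}
The algebra on the right contains $N \odot (\cO_2 \otimes \cK)$ as a dense locally nilpotent subalgebra.
\end{proof}

Before proving Theorem~\ref{thm:B}, we record an elementary construction of radical Banach algebras from weights.

\begin{lem}\label{lem:banach}
If a separable $C^*$-algebra $A$ has a dense locally nilpotent subalgebra $N$, then there is a contractive homomorphism from a radical Banach algebra to $A$ with dense range.
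\end{lem}

\begin{proof}
We may assume $A \neq 0$. Choose contractions $y_1, y_2, \ldots \in N$ with dense span, and let $n_j$ be such that all products of $n_j$ elements of $\{y_1, \ldots, y_j\}$ vanish. Choose scalars $1 \geq \epsilon_1 \geq \epsilon_2 \geq \cdots > 0$ with $\epsilon_{j+1} \leq j^{-n_j}$, and put $x_j = \epsilon_j y_j$. Let $W$ be the semigroup of non-empty words in the positive integers, and let $\omega_n = \sup \{ \|x_w\| : w \in W,\ |w| = n \}$. This sequence is submultiplicative, and it is strictly positive because $A$ is not nilpotent. A non-zero $x_w$ with $|w| = n_j$ involves a letter greater than $j$, so $\omega_{n_j} \leq j^{-n_j}$. It follows that $\omega_n^{1/n} \to 0$.

Let $R$ be the weighted convolution algebra $\ell^1(W, \omega_{|w|})$. Then $w \mapsto x_w$ extends to a contractive homomorphism $R \to A$ with dense range. For $\xi \in R$, let $\bar\xi(n) = \sum_{|w| = n} |\xi(w)|$. This is an element of the commutative Banach algebra $\ell^1(\mathbb Z_{>0}, \omega)$, which is radical since it is generated by a quasinilpotent element. As $\|\xi^m\| \leq \|\bar\xi^m\|$ for all $m$, every element of $R$ is quasinilpotent, so $R$ is radical.
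\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The implications \ref{B1}$\Rightarrow$\ref{B2}$\Rightarrow$\ref{B4} and \ref{B3}$\Rightarrow$\ref{B4} are immediate, and \ref{B1}$\Rightarrow$\ref{B3} is Lemma~\ref{lem:banach}. Since $A$ is exact, \ref{B4}$\Rightarrow$\ref{B5} follows from Theorem~\ref{thm:D} and Proposition~\ref{prop:trace}.

Assume \ref{B5}. By Theorem~\ref{thm:known}\ref{K1}, $A \cong A \otimes \cO_\infty$. Each ideal $I$ satisfies the UCT and has zero $K$-theory, so $KK(I,I) = 0$. Thus $A \cong A \otimes \cO_2$ by Theorem~\ref{thm:known}\ref{K2}, and Theorem~\ref{thm:A} gives \ref{B1}.
\end{proof}

\end{document}
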